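\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem (Informal)}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Zero-Sum Games and the Existence of Solutions with Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a negative answer to the existence problem in von Neumann and Morgenstern's extended theory of zero-sum $n$-person games. In that theory the players divide the worth of the game together with an \emph{excess} $e$, which ranges over a ``normal zone'' $-|v|_1\leq e\leq |v|_2$. We show that for every $\varepsilon>0$ there is an essential zero-sum game with no solution at any excess between $\varepsilon|v|_2$ and $|v|_2$. It follows that there are games without stable sets whose distance from being constant-sum is an arbitrarily small fraction of their distance from having a core. This strengthens the non-existence theorems of Lucas and of Lucas and Rabie. The classical case $e=0$ is not settled here.
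\end{abstract}

\section{Introduction}\label{sec:intro}

Von Neumann and Morgenstern proposed that a solution of an $n$-person game should be a \emph{set} of payoff vectors. The set $K$ is a solution, or \emph{stable set}, within a range $X$ of admissible payoff vectors when
\begin{equation}\label{e:stable}
K = X-\Dom K,
\end{equation}
where $\Dom K$ consists of the vectors that some coalition could, and would, abandon for a member of $K$. No member of a solution overturns another, and everything else in $X$ is overturned by some member. The definition does not guarantee that there is such a set, and its authors regarded the question of existence as fundamental.\footnote{See \cite[\S\S 4.6, 30]{vNM}. For the later history see the survey~\cite{Lucas1992}.}

The question arises in each of three theories that they develop. The first concerns zero-sum games whose players divide exactly what the game is worth. The second, their ``extended'' theory, still concerns zero-sum games, but the amount to be divided differs from the worth of the game by an \emph{excess}~$e$. The third concerns general games, which need not be zero-sum.

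The second theory is forced on anyone who accepts the first. When two zero-sum games are played side by side, a solution of the composite game may require one group of players to pay a fixed tribute to the other, and each group then plays its own game with an excess. Von Neumann and Morgenstern determined which excesses are relevant. To a game $v$ they attached numbers $|v|_1$ and $|v|_2$, and singled out the \emph{normal zone}
\begin{equation}\label{e:zone}
-|v|_1\leq e\leq |v|_2 .
\end{equation}
Below this zone there is too little to give each player what he can get alone. Above it there is more than enough to satisfy all coalitions at once.\footnote{See \cite[\S\S 44--46]{vNM}, where the two numbers are written $|\Gamma|_1$ and $|\Gamma|_2$. The three-person game is solved throughout the normal zone in \cite[\S 47]{vNM}.}

Existence fails in the third theory. Lucas~\cite{Lucas1968,Lucas1969} found a ten-person general game with no solution, and Lucas and Rabie~\cite{LucasRabie} found a fourteen-person game with neither a solution nor a core. As far as we know, no zero-sum game has been shown to lack a solution at any excess in its normal zone.

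This paper gives such games, and so shows that existence fails in the second theory as well. Moreover, the failure can be made to cover the positive part of the normal zone, except for an initial segment as small in proportion as we please. We do not reach $e=0$, so the existence problem for the first theory remains open.

We proceed as follows. Section~\ref{sec:why} explains why the known counterexamples do not answer the question, and states the result informally. Section~\ref{sec:background} fixes definitions and proves two general lemmas. Section~\ref{sec:digits} introduces a permutation invariant constant-sum game in which most coalitions are superfluous for domination. Section~\ref{sec:main} states and proves the theorem, and section~\ref{sec:apps} draws consequences for solutions without excess. One computation is deferred to an appendix.

\section{Why do the old counterexamples not suffice?}\label{sec:why}

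A zero-sum game is, up to a shift in each player's payoffs, the same thing as a \emph{constant-sum} game, one in which $v(S)+v(N-S)=v(N)$ for all coalitions $S$. To play such a game with excess $e>0$ is to play the general game obtained by adding $e$ to $v(N)$ and changing nothing else. The general games that arise in this way are very special: every division of the players into two non-empty camps loses \emph{the same} amount, namely~$e$. Lucas's game is not like this. Its players fall into five pairs whose worths add up to the worth of the whole. Divisions that respect the pairs lose nothing, while some that break the pairs do lose something.

There is a standard way of making any game constant-sum: add a fictitious player who receives whatever the others lose. But the new player belongs to new coalitions, and these create new dominations. Lucas's proof begins from the fact that undominated imputations belong to every solution, and an essential constant-sum game has no undominated imputations. So the proof does not survive the addition.

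We replace the fictitious player by a large body of players with a game of their own. That game has so many superfluous coalitions that it can absorb the losses of another game \emph{without creating any new domination}. The other game then sits intact inside a constant-sum game.

There is a price. The new players can exact a tribute from the old ones, and so move the old game away from the one total at which it was known to have no solution. We therefore need, in place of Lucas's game, a game that has no solution unless it surrenders nearly everything it is worth. With these two constructions we obtain:

\begin{mainthm}
A zero-sum game can lack solutions throughout the positive part of its normal zone, apart from an initial segment that is an arbitrarily small fraction of the whole.
\end{mainthm}

\section{Games, domination, and levels}\label{sec:background}

A \emph{game} on a finite set $N$ of at least two players is a real function $v$ on the subsets of $N$ that vanishes on the empty set and on singletons, and is \emph{superadditive}: $v(S\cup T)\geq v(S)+v(T)$ for disjoint $S$ and $T$. It is \emph{constant-sum} if $v(S)+v(N-S)=v(N)$ for all $S$, and \emph{essential} if $v(N)>0$.\footnote{If $v$ is constant-sum, then $v(S)-|S|\,v(N)/|N|$ is the characteristic function of a zero-sum game in normal form \cite[\S 26]{vNM}. The shift affects neither domination nor excess, so we work with constant-sum games throughout.}

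An \emph{allocation} is a vector $x\in\R^N$ with non-negative coordinates. We write $x(S)$ for $\sum_{i\in S}x_i$ and $x_S$ for the restriction of $x$ to $S$, and we call $x(N)$ the \emph{level} of $x$. The allocations of level exactly $t$ form the set $A_t$, and those of level at most $t$ form $A_{\leq t}$. We say that $x$ \emph{dominates} $y$ \emph{via} a non-empty coalition $S$ if
\begin{equation}\label{e:dom}
x(S)\leq v(S)\quad\text{and}\quad x_i>y_i \text{ for all } i\in S .
\end{equation}
For a set $K$ of allocations, $\Dom K$ is the set of all allocations, of whatever level, dominated by some member of $K$. It is relatively open in the non-negative orthant. If it contains $x$, then it contains every allocation $y\leq x$.

In the notation of~\cite{vNM}, $E(e)=A_{v(N)+e}$ and $F(e)=A_{\leq v(N)+e}$. A \emph{solution for $E(e)$}, or \emph{for $F(e)$}, is a set $K$ satisfying \eqref{e:stable} with that choice of $X$. The ordinary stable sets of $v$ are its solutions for $E(0)$.

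An allocation $x$ is \emph{detached} if $x(S)\geq v(S)$ for every $S$. Nothing dominates a detached allocation. Let $\beta(v)$ be the least level of a detached allocation. The numbers in \eqref{e:zone} are then
\[
|v|_1=v(N),\qquad |v|_2=\beta(v)-v(N).
\]
Thus $e$ lies in the normal zone just when $0\leq v(N)+e\leq\beta(v)$, and the core of $v$ is empty just when $|v|_2>0$.

It is convenient to have one notion that covers both kinds of solution.

\begin{defn}
Let $t\geq 0$. A \emph{$t$-solution} of $v$ is a set $K\subseteq A_t$ such that $K=A_{\leq t}-\Dom K$. The \emph{reach} of $v$ is
\[
\rho(v)=\sup\{t \mid v \text{ has a $t$-solution}\}.
\]
\end{defn}

Every game has the $0$-solution $\{0\}$, and no $t$-solution is empty. There is no $t$-solution for $t>\beta(v)$, since it would have to contain a detached allocation of level $\beta(v)$. Hence
\begin{equation}\label{e:reach}
0\leq\rho(v)\leq\beta(v).
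\end{equation}

The next two lemmas go back to \cite[\S\S 45--46]{vNM}. We include proofs, since we need the second for components that are not constant-sum.

\begin{lem}\label{lem:EF}
Let $v$ be constant-sum, let $e$ lie in its normal zone, and put $t=v(N)+e$. Then the solutions for $E(e)$, the solutions for $F(e)$, and the $t$-solutions are the same sets.
\end{lem}

\begin{proof}
A $t$-solution is plainly a solution of both kinds. Conversely, let $K$ be a solution of either kind. It is enough to show that every allocation of level less than $t$ lies in $\Dom K$.

Suppose that $y$ has level less than $t$ and $y\notin\Dom K$. Since $t\leq\beta(v)$, there is an $S$ with $y(S)<v(S)$. We may assume $S\neq N$, because $v(N-\{i\})=v(N)$ for every $i$. Add a small positive amount to each coordinate of $y$ in $S$, keeping the total on $S$ below $v(S)$ and the level below $t$. Then bring the level up to $t$ by paying a player outside $S$. The resulting allocation $x$ satisfies $x\geq y$, so $x\notin\Dom K$, and therefore $x\in K$. But $x$ dominates $y$ via $S$, a contradiction.
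\end{proof}

\begin{defn}
Let $P$ and $L$ be disjoint, and let $u$, $w$, $v$ be games on $P$, $L$, $P\cup L$ respectively. We say that $v$ \emph{splits into $u$ and $w$} if, for all allocations $x$ and $y$, $x$ dominates $y$ in $v$ exactly when $x_P$ dominates $y_P$ in $u$ or $x_L$ dominates $y_L$ in $w$.
\end{defn}

\begin{lem}\label{lem:product}
Suppose that $v$ splits into $u$ and $w$. Then every $t$-solution of $v$ is the product of a $t_1$-solution of $u$ and a $t_2$-solution of $w$, where $t_1+t_2=t$.
\end{lem}

\begin{proof}
Let $K$ be a $t$-solution, with projections $K_P$ and $K_L$. Let $G_P$ be the set of allocations on $P$ outside $\Dom K_P$, and define $G_L$ in the same way. By hypothesis, the allocations outside $\Dom K$ are exactly the members of $G_P\times G_L$. So
\begin{equation}\label{e:prod}
K=(G_P\times G_L)\cap A_{\leq t}.
\end{equation}
The sets $G_P$ and $G_L$ are closed and non-empty, so the level attains a minimum on each. Call these minima $t_1$ and $t_2$, and let $B_P$ and $B_L$ be the sets on which they are attained. Since $K$ is non-empty and contained in $A_t$, \eqref{e:prod} gives $t=t_1+t_2$ and $K=B_P\times B_L$. Hence $K_P=B_P$. That is, $K_P$ has level $t_1$ and consists of all allocations of level at most $t_1$ outside $\Dom K_P$. So it is a $t_1$-solution, and likewise $K_L$ is a $t_2$-solution.
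\end{proof}

\section{Binary digits and permutation invariance}\label{sec:digits}

A coalition is superfluous for domination if, whenever it can afford what an allocation gives it, some smaller coalition inside it can too. Its worth can then often be raised without any effect on domination.\footnote{This observation underlies the treatment of vital coalitions by Gillies~\cite{Gillies}, and of the totally balanced cover by Shapley and Shubik~\cite{ShapleyShubik}.} We need a constant-sum game with nearly as much of this room as possible. For each division of the players into two camps, the room in the two camps together should come close to $|u|_2$.

Fix an integer $m\geq5$ and a set $P$ of $n=2^m-1$ players. For $S\subseteq P$, let $d(S)$ be the number of ones in the binary expansion of $|S|$, and set
\begin{equation}\label{e:u}
u(S)=|S|-d(S).
\end{equation}
For disjoint $S$ and $S'$ we have $d(S\cup S')\leq d(S)+d(S')$. Also, the $m$-digit expansions of $|S|$ and $|P-S|$ are complementary, so
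\begin{equation}\label{e:compl}
d(S)+d(P-S)=m .
\end{equation}
Thus $u$ is a constant-sum game with $u(P)=n-m$. It is invariant under all permutations of $P$, so we may average over coalitions of a given size. We do so twice.

\begin{prop}\label{p:beta}
$|u|_2=m-2+2^{1-m}$.
\end{prop}

\begin{proof}
Let $k=2^{m-1}$. A detached allocation gives at least $k-1$ to every coalition of size $k$, so by averaging its level is at least $n(k-1)/k$. Conversely, the allocation that gives $1-1/k$ to every player is detached. For $|S|$ is a sum of $d(S)$ powers of two, each at most $k$, and so $|S|/k\leq d(S)$. Hence $\beta(u)=n-n/k=n-2+2^{1-m}$.
\end{proof}

\begin{prop}\label{p:room}
Let $S\subseteq P$ be non-empty, and suppose that
\[
x(S)\leq u(S)+\max\{0,\,d(S)-2\}.
\]
Then $x(S')\leq u(S')$ for some non-empty $S'\subseteq S$.
\end{prop}

\begin{proof}
If $d(S)\leq2$, take $S'=S$. Otherwise the hypothesis says that $x(S)\leq|S|-2$. Let $k$ be the largest power of two not exceeding $|S|$, so that $2k>|S|$. The average of $x(S')$ over the $k$-element subsets $S'$ of $S$ is at most $k-2k/|S|<k-1$, and each such subset has $u(S')=k-1$.
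\end{proof}

The room in a coalition will determine its share of the losses of another game. Put
\begin{equation}\label{e:lambda}
\varphi(z)=\min\Bigl\{1,\max\Bigl\{0,\frac{z-2}{m-4}\Bigr\}\Bigr\},
\qquad \lambda(S)=\varphi(d(S)).
\end{equation}
Since $\varphi(z)+\varphi(m-z)=1$, it follows from \eqref{e:compl} that
\begin{equation}\label{e:lambdafacts}
\lambda(\emptyset)=0,\qquad \lambda(S)+\lambda(P-S)=1 .
\end{equation}

\section{Constant-sum games without solutions}\label{sec:main}

For a game $w$ on $L$, let
\[
\mu(w)=\min_{T\subseteq L}\bigl(w(T)+w(L-T)\bigr),\qquad \sigma(w)=w(L)-\mu(w).
\]
So $\sigma(w)$ is the most that can be lost by dividing the players into two camps, and $w$ is constant-sum just when $\sigma(w)=0$. We prove an intermediate theorem about arbitrary games, and then obtain the final result by applying it to a particular one.

\begin{thm}\label{thm:transfer}
Let $w$ be a game on $L$ with $\sigma(w)>0$. Let $m\geq5$ be an integer, and put $\delta=\sigma(w)/(m-4)$. There is a constant-sum game $v$ with $2^m-1+|L|$ players such that:
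\begin{enumerate}
\item $|v|_2>\sigma(w)+2\delta$;
\item if $e$ lies in the normal zone of $v$, and $v$ has a solution for $E(e)$ or for $F(e)$, then $e<\rho(w)-\mu(w)+3\delta$.
\end{enumerate}
\end{thm}

\begin{thm}[Main Theorem]\label{thm:main}
For every integer $r\geq1$ there is an essential constant-sum game $v_r$ with $|v_r|_2>r+19$ such that, whenever
\[
20\leq e\leq |v_r|_2,
\]
$v_r$ has no solution for $E(e)$ and no solution for $F(e)$.
\end{thm}

Given $\varepsilon>0$, any $r$ with $r+19\geq20/\varepsilon$ yields the statement in the abstract.

\subsection{The intermediate Theorem~\ref{thm:transfer}}\label{ssec:transfer}

Let $w$, $m$, and $\delta$ be as in the theorem. Take $P$, $u$, and $\lambda$ from section~\ref{sec:digits}, with $P$ disjoint from $L$, and let $N=P\cup L$. For $T\subseteq L$ let
\[
g(T)=w(L)-w(T)-w(L-T).
\]
Then $0\leq g(T)=g(L-T)\leq\sigma(w)$ and $g(\emptyset)=g(L)=0$. For $S\subseteq P$ and $T\subseteq L$, define
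\begin{equation}\label{e:v}
v(S\cup T)=\delta u(S)+w(T)+\lambda(S)\,g(T).
\end{equation}
Note that $v$ agrees with $\delta u$ on subsets of $P$ and with $w$ on subsets of $L$, and that $v(N)=\delta u(P)+w(L)$.

\begin{prop}\label{p:game}
The function $v$ is a constant-sum game.
\end{prop}

The verification is a computation, which we give in section~\ref{app:super}. The point of the construction is that the last term of \eqref{e:v} has no effect on domination.

\begin{lem}\label{lem:splits}
The game $v$ splits into $\delta u$ and $w$.
\end{lem}

\begin{proof}
Since $v$ extends both games, a domination in either of them is a domination in $v$. Conversely, suppose that $x$ dominates $y$ in $v$ via $S\cup T$, where $S\subseteq P$ and $T\subseteq L$.

If $T\neq\emptyset$ and $x(T)\leq w(T)$, then $x_L$ dominates $y_L$ in $w$. This case includes the one in which $S=\emptyset$. In the remaining case $S\neq\emptyset$ and $x(T)\geq w(T)$. Since $g(T)\leq\delta(m-4)$, equations \eqref{e:v} and \eqref{e:lambda} give
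\[
x(S)\leq\delta u(S)+\lambda(S)g(T)\leq\delta\bigl(u(S)+\max\{0,\,d(S)-2\}\bigr).
\]
Proposition~\ref{p:room}, applied to $x_P/\delta$, supplies a non-empty $S'\subseteq S$ with $x(S')\leq\delta u(S')$. Then $x_P$ dominates $y_P$ via $S'$ in $\delta u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Proposition~\ref{p:beta}, $\delta|u|_2=\sigma(w)+\delta(2+2^{1-m})$. Hence
\begin{equation}\label{e:between}
\sigma(w)+2\delta<\delta|u|_2<\sigma(w)+3\delta .
\end{equation}
An allocation detached for $v$ gives at least $\delta\beta(u)$ to $P$ and at least $w(L)$ to $L$. So $|v|_2\geq\delta|u|_2$, and the first assertion follows.

For the second, Lemma~\ref{lem:EF} gives a $t$-solution of $v$ with $t=v(N)+e$. By Lemmas~\ref{lem:splits} and~\ref{lem:product}, $t=t_1+t_2$, where $\delta u$ has a $t_1$-solution and $w$ has a $t_2$-solution. Now $t_1\leq\delta\beta(u)$ by \eqref{e:reach}, and $t_2\leq\rho(w)$. Using \eqref{e:between}, we obtain
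\[
e\leq\delta|u|_2+\rho(w)-w(L)<\rho(w)-\mu(w)+3\delta. \qedhere
\]
\end{proof}

\subsection{Games of large worth and small reach}\label{ssec:reach}

Fix $r\geq1$. Let $L$ consist of the $r+10$ players
\[
a,\ a',\ b,\ b',\qquad p_i,\ q_i\ \ (i\in\Z/3\Z),\qquad c_1,\ldots,c_r .
\]
The following coalitions are called \emph{basic}, and have the weights shown.
\begin{center}
\begin{tabular}{lll}
type & coalitions & weight\\ \hline
I & $\{a,a'\}$ and $\{b,b'\}$ & $7$\\
I & $\{p_i,q_i\}$ & $1$\\
II & $\{a,b,c_j\}$ & $7$\\
III & $\{a,b,p_i,p_{i+1}\}$ & $5$\\
IV & $\{a,b,q_i,p_{i+1}\}$ & $2$\\
V & $L$ & $17+r$
\end{tabular}
\end{center}
Let $w_r(T)$ be the greatest total weight of a family of pairwise disjoint basic coalitions contained in $T$. This is a game.

The five pairs and the cycle of dominations produced by types III and IV are adapted from Lucas's ten-person game~\cite{Lucas1969}. The players $c_j$ are the new ingredient. Wherever the cycle can operate, they take up exactly the amount by which the level exceeds $17$, so that the same contradiction arises at every such level.

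The allocation that gives $7$ to $a$ and to $b$, gives $1$ to each $p_i$, and gives nothing to anyone else has level $17$. It gives each coalition of types I--IV at least its weight. It follows that
\begin{equation}\label{e:wL}
w_r(L)=\beta(w_r)=17+r .
\end{equation}
Neither $\{a,b',p_0,p_1,p_2\}$ nor its complement contains a basic coalition, so
\begin{equation}\label{e:mu}
\mu(w_r)=0,\qquad\sigma(w_r)=17+r .
\end{equation}

Only basic coalitions matter for domination. Suppose that $x$ dominates $y$ via $T$. Then $0<x(T)\leq w_r(T)$, so a family realizing $w_r(T)$ is non-empty, and one of its members receives no more than its weight under $x$. For the rest of this subsection, then, every domination is taken to be via a basic coalition, with its weight in place of $v(S)$ in \eqref{e:dom}.

\begin{prop}\label{p:reach}
The game $w_r$ has no $t$-solution for $t\geq17$. Hence $\rho(w_r)\leq17$.
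\end{prop}

Suppose toward a contradiction that $K$ is a $t$-solution with $t\geq17$. By \eqref{e:reach} and \eqref{e:wL}, we can write $t=17+rh$ with $0\leq h\leq1$. Call an allocation \emph{tight} if it gives each of the five pairs of type I exactly its weight, and gives each $c_j$ exactly $h$. Tight allocations have level $t$. We prove three lemmas about $K$.

\begin{lem}\label{lem:pinned}
Every $y\in K$ with $y_a+y_b<7-h$ is tight.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{e:foothold}
\text{every tight $z$ with $z_a+z_b\geq7-h$ belongs to $K$.}
\end{equation}
Indeed, since $7-h\geq6$, such a $z$ gives each coalition of types I--IV at least its weight, and so is not dominated via any of them. Nor is it dominated via $L$ by an allocation of its own level.

Suppose that $y$ gives some pair $R$ of type I less than its weight. Choose a tight $z$ that exceeds $y$ on both members of $R$. At least one of $a$ and $b$ lies outside $R$, and we may let $z$ give that player $7$. Then $z\in K$ by \eqref{e:foothold}, and $z$ dominates $y$ via $R$, which is impossible.

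Suppose next that $y_{c_j}<h$ for some $j$. Choose a tight $z$ with $z_a>y_a$, $z_b>y_b$, and $z_a+z_b=7-h$. Again $z\in K$, and $z$ dominates $y$ via $\{a,b,c_j\}$, which is impossible.

So $y$ gives each pair at least its weight and each $c_j$ at least $h$. These lower bounds add up to $t$, and so all of them are attained.
\end{proof}

\begin{lem}\label{lem:via}
Suppose that $z\in K$ dominates a tight allocation $y$ via $R$. Then $R$ has type III or IV, $z$ is tight, and $y_{p_i}<1$ for each $p_i\in R$.
\end{lem}

\begin{proof}
The coalition $R$ does not have type I, since $y$ already gives each pair its weight. It does not have type V, since $y$ and $z$ have the same level. If $R=\{a,b,c_j\}$, then $z_{c_j}>h$, and so $z_a+z_b<7-h$. But then $z$ is tight by Lemma~\ref{lem:pinned}, which contradicts $z_{c_j}>h$.

So $R$ has type III or IV. Then $z_a+z_b\leq5<7-h$, and $z$ is tight by Lemma~\ref{lem:pinned}. In particular, $y_{p_i}<z_{p_i}\leq1$ for each $p_i\in R$.
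\end{proof}

\begin{lem}\label{lem:rays}
If $z\in K$ and $z_a+z_b<3$, then $z_{p_i}<1$ for at most one $i$.
\end{lem}

\begin{proof}
Choose a tight $x$ with $x_a>z_a$, $x_b>z_b$, $x_a+x_b=3$, and $x_{p_i}=1$ for all $i$. Every coalition of type III or IV contains some $p_i$, so $x\notin\Dom K$ by Lemma~\ref{lem:via}. Thus $x\in K$. Any two distinct indices modulo $3$ are of the form $i,i+1$. If $z_{p_i}<1$ and $z_{p_{i+1}}<1$, then $x$ dominates $z$ via $\{a,b,p_i,p_{i+1}\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reach}]
Let
\[
\Delta=\{(\alpha_1,\alpha_2)\mid \alpha_1,\alpha_2\geq0,\ \alpha_1+\alpha_2<1\}.
\]
For $\alpha,\gamma\in\Delta$, say that $\gamma$ is \emph{above} $\alpha$ if $\gamma_1>\alpha_1$ and $\gamma_2>\alpha_2$. This relation is transitive, and every point of $\Delta$ has another above it. For $\alpha\in\Delta$, $i\in\Z/3\Z$, and $0<\theta\leq1$, let $[\alpha,i,\theta]$ be the tight allocation that gives $\alpha_1$ to $a$, $\alpha_2$ to $b$, $\theta$ to $q_i$, and nothing to $q_{i+1}$ or $q_{i+2}$. We claim that
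\begin{multline}\label{e:cycle}
[\alpha,i+1,\theta]\in\Dom K \iff [\gamma,i,\theta']\in K \text{ for some $\gamma\in\Delta$ above $\alpha$}\\
\text{and some $\theta'$ with } 0<\theta'\leq1-\gamma_1-\gamma_2 .
\end{multline}

Write $y=[\alpha,i+1,\theta]$ and $R=\{a,b,q_i,p_{i+1}\}$. If $z=[\gamma,i,\theta']$ is as on the right, then $z(R)=\gamma_1+\gamma_2+\theta'+1\leq2$. Further, $z$ exceeds $y$ at $a$ and $b$, while $z_{q_i}=\theta'>0=y_{q_i}$ and $z_{p_{i+1}}=1>1-\theta=y_{p_{i+1}}$. So $z$ dominates $y$ via $R$.

Conversely, suppose that $z\in K$ dominates $y$. Of the players $p_0,p_1,p_2$, only $p_{i+1}$ receives less than $1$ under $y$. By Lemma~\ref{lem:via}, the domination is therefore via $R$, and $z$ is tight. We have $z_{q_i}>0$, so $z_{p_i}<1$. Since $z_a+z_b\leq2$, Lemma~\ref{lem:rays} gives $z_{p_{i+1}}=z_{p_{i+2}}=1$. The inequality $z(R)\leq2$ now reads $z_a+z_b+z_{q_i}\leq1$. So $z$ has the form required on the right of \eqref{e:cycle}, and the claim is proved.

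The right side of \eqref{e:cycle} does not mention $\theta$. Hence there are sets $Z_i\subseteq\Delta$ such that, for every $\theta$, $[\alpha,i,\theta]\in K$ just when $\alpha\in Z_i$. In these terms \eqref{e:cycle} becomes
\begin{equation}\label{e:Z}
\alpha\in Z_{i+1}\iff\text{no point above $\alpha$ lies in $Z_i$.}
\end{equation}
No three sets satisfy \eqref{e:Z}.\footnote{The argument is that of Yablo's paradox~\cite{Yablo}, run around a cycle of length three.} For suppose that $\alpha\in Z_{i+1}$, and let $U$ be the set of points above $\alpha$. Then $U$ is non-empty and disjoint from $Z_i$. Each point of $U$ has points above it, and they all lie in $U$. Three applications of \eqref{e:Z} now give, in turn,
\[
U\subseteq Z_{i+1},\qquad U\cap Z_{i+2}=\emptyset,\qquad U\subseteq Z_{i+3}=Z_i ,
\]
a contradiction. So all three sets are empty. But if $Z_0$ is empty, then $Z_1=\Delta$ by \eqref{e:Z}. This last contradiction shows that $K$ does not exist.
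\end{proof}

\subsection{The Main Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:transfer} to $w_r$ with $m=r+21$, and call the resulting constant-sum game $v_r$. By \eqref{e:mu}, $\sigma(w_r)=m-4$, so $\delta=1$. The game has $2^{r+21}+r+9$ players, and
\[
v_r(N)=(2^m-1-m)+(m-4)=2^{r+21}-5,
\]
so it is essential. The first part of Theorem~\ref{thm:transfer} gives $|v_r|_2>r+19$. The second part, with Proposition~\ref{p:reach} and \eqref{e:mu}, shows that any $e$ in the normal zone for which $v_r$ has a solution satisfies
\[
e<\rho(w_r)-\mu(w_r)+3\leq20 .
\]
This proves Theorem~\ref{thm:main}.

\section{Consequences for ordinary solutions}\label{sec:apps}

The Main Theorem can be compared directly with the earlier counterexamples. For a general game $v$, the number $\sigma(v)$ measures its distance from being constant-sum, and $|v|_2$ measures its distance from having a core. Lucas's game has $|v|_2=0$, and the theorem of Lucas and Rabie is that a game without stable sets can have $|v|_2>0$. An essential constant-sum game has $|v|_2>0$ and $\sigma(v)=0$. We can make the ratio of $\sigma(v)$ to $|v|_2$ as small as we like.

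\begin{cor}\label{cor:near}
For every $\varepsilon>0$ there is a game $v$ with no stable set such that
\[
\sigma(v)<\varepsilon\cdot\min\{v(N),\,|v|_2\}.
\]
Further, $v$ becomes constant-sum when $v(N)$ alone is lowered by $\sigma(v)$.
\end{cor}

\begin{proof}
Let $v$ agree with $v_r$ except that $v(N)=v_r(N)+20$. Then $v$ is superadditive and $\sigma(v)=20$. Since $|v_r|_2>r+19$, we have $|v|_2>r-1$, so the inequality holds for large $r$. The imputations of $v$ form the set $E(20)$ of $v_r$. The two games have the same domination relation on this set, since no allocation dominates another of the same level via $N$. So a stable set of $v$ would be a solution of $v_r$ for $E(20)$, and there is none.
\end{proof}

The theorem also bears on the problem for which excesses were introduced. The \emph{composition} of games $v$ and $v'$ on disjoint sets $N$ and $N'$ assigns the worth $v(S)+v'(S')$ to $S\cup S'$, for $S\subseteq N$ and $S'\subseteq N'$. In a solution of a composition of constant-sum games, the normal zones limit the tribute paid to $N$ to at most $\min\{|v|_2,|v'|_1\}$. This limit can exceed every tribute that actually occurs by an arbitrarily large factor.

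\begin{cor}
Let $v'$ be any constant-sum game. In every stable set of the composition of $v_r$ with $v'$, the players of $v_r$ together receive less than $v_r(N)+20$.
\end{cor}

\begin{proof}
The composition is constant-sum. It splits into $v_r$ and $v'$, because a coalition $S\cup S'$ that can afford an allocation has a non-empty part, $S$ or $S'$, that can afford it too. By Lemmas~\ref{lem:EF} and~\ref{lem:product}, a stable set projects onto a $t_1$-solution of $v_r$. By \eqref{e:reach} the excess $t_1-v_r(N)$ lies in the normal zone, so by Theorem~\ref{thm:main} it is less than $20$.
\end{proof}

\section{Conclusion}

We have shown that the zero-sum condition does not secure the existence of solutions in the extended theory. Nor can existence be restored by confining the excess to any fixed positive fraction of its normal range.

We have not shown that a zero-sum game can lack a solution at excess zero, and Corollary~\ref{cor:near} does not yield one by passage to a limit, since the number of players grows. Theorem~\ref{thm:transfer} does, however, reduce the search for such a game to an inequality about games that need not be constant-sum at all.

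\begin{cor}
If some game $w$ has $\rho(w)<\mu(w)$, then some constant-sum game has no stable set.
\end{cor}

\begin{proof}
If $\sigma(w)>0$, apply Theorem~\ref{thm:transfer} with $m$ so large that $3\delta\leq\mu(w)-\rho(w)$. If $\sigma(w)=0$, then $w$ is itself constant-sum and $\rho(w)<w(L)$, so it has no stable set by Lemma~\ref{lem:EF}.
\end{proof}

For the games $w_r$, the difference $\rho-\mu$ is an arbitrarily small fraction of $\sigma$, but it is not negative. We therefore end with a question.

\begin{Q}
Does every game $w$ satisfy $\rho(w)\geq\mu(w)$?
\end{Q}

\section{Appendix: The proof of Proposition~\ref{p:game}}\label{app:super}

The function $v$ of \eqref{e:v} vanishes on the empty set and on singletons, because it extends $\delta u$ and $w$. Since $u$ is constant-sum and $g(T)=g(L-T)$, \eqref{e:lambdafacts} gives
\[
v(S\cup T)+v\bigl(N-(S\cup T)\bigr)=\delta u(P)+w(T)+w(L-T)+g(T)=v(N).
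\]
Given this identity, superadditivity is equivalent to the statement that
\begin{equation}\label{e:three}
\sum_{i=1}^3 v(S_i\cup T_i)\leq v(N)
\end{equation}
whenever $S_1,S_2,S_3$ partition $P$ and $T_1,T_2,T_3$ partition $L$, empty parts being allowed. Fix such partitions, and put
\[
C=\sum_{i=1}^3 d(S_i)-m,\qquad D=w(L)-\sum_{i=1}^3 w(T_i).
\]
Both numbers are non-negative, since $u$ and $w$ are superadditive.

We first show that
\begin{equation}\label{e:lambdasum}
\sum_{i=1}^3\lambda(S_i)\leq1+\frac{C}{m-4}.
\end{equation}
Choose real numbers $z_i$ with $0\leq z_i\leq d(S_i)$ and $z_1+z_2+z_3=m$. If at most one $z_i$ exceeds $2$, then $\sum_i\varphi(z_i)\leq1$, because $\varphi\leq1$. If at least two do, then
\[
\sum_{i=1}^3\varphi(z_i)\leq\frac{1}{m-4}\sum_{i:\,z_i>2}(z_i-2)\leq1 .
\]
The function $\varphi$ has Lipschitz constant $1/(m-4)$, and $\sum_i(d(S_i)-z_i)=C$. So \eqref{e:lambdasum} follows.

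Next, $w(L-T_i)$ is at least the sum of the worths of the other two parts, so $g(T_i)\leq D$. Also $g(T_i)\leq\sigma(w)=\delta(m-4)$. Hence
\[
\sum_{i=1}^3\lambda(S_i)g(T_i)\leq\min\{D,\,\delta(m-4)\}\Bigl(1+\frac{C}{m-4}\Bigr)\leq D+\delta C .
\]
Finally, $\sum_i u(S_i)=u(P)-C$, and so
\[
\sum_{i=1}^3 v(S_i\cup T_i)\leq\delta\bigl(u(P)-C\bigr)+\bigl(w(L)-D\bigr)+D+\delta C=v(N),
\]
which is \eqref{e:three}. \qed

\begin{thebibliography}{9}

\bibitem{Gillies}
D.~B. Gillies.
\newblock Solutions to general non-zero-sum games.
\newblock In A.~W. Tucker and R.~D. Luce, editors, \emph{Contributions to the Theory of Games IV}, pages 47--85. Princeton University Press, 1959.

\bibitem{Lucas1968}
W.~F. Lucas.
\newblock A game with no solution.
\newblock \emph{Bulletin of the American Mathematical Society}, 74:237--239, 1968.

\bibitem{Lucas1969}
W.~F. Lucas.
\newblock The proof that a game may not have a solution.
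\newblock \emph{Transactions of the American Mathematical Society}, 137:219--229, 1969.

\bibitem{Lucas1992}
W.~F. Lucas.
\newblock Von Neumann--Morgenstern stable sets.
\newblock In R.~J. Aumann and S.~Hart, editors, \emph{Handbook of Game Theory with Economic Applications}, volume~1, pages 543--590. North-Holland, 1992.

\bibitem{LucasRabie}
W.~F. Lucas and M.~Rabie.
\newblock Games with no solutions and empty cores.
\newblock \emph{Mathematics of Operations Research}, 7:491--500, 1982.

\bibitem{ShapleyShubik}
L.~S. Shapley and M.~Shubik.
\newblock On market games.
\newblock \emph{Journal of Economic Theory}, 1:9--25, 1969.

\bibitem{vNM}
J.~von Neumann and O.~Morgenstern.
\newblock \emph{Theory of Games and Economic Behavior}.
\newblock Princeton University Press, 1944. Third edition, 1953.

\bibitem{Yablo}
S.~Yablo.
\newblock Paradox without self-reference.
\newblock \emph{Analysis}, 53:251--252, 1993.

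\end{thebibliography}

\end{document}
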